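\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\pD}[1]{{}^p\!D^{\geq #1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\MW}{MW}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Supp}{Supp}

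\title[On the second homology of elliptic Calabi-Yau varieties]{On the second homology of elliptic Calabi-Yau varieties (and massless charge sufficiency)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the subgroup of the integral second homology of an elliptic Calabi-Yau variety generated by the curves in the fibers. We prove a Lefschetz theorem for Weierstrass models with arbitrary singularities. We deduce the massless charge sufficiency conjecture of Morrison and Taylor for all flat elliptic Calabi-Yau threefolds, allowing $\Q$-factorial terminal singularities and discrete charges. If the anticanonical class of the base is big, we compute the charges modulo the massless ones in any dimension, and we show that the Mordell-Weil torsion is determined by local data. We also describe the threefolds which have an abelian gauge factor with no charged matter.
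\end{abstract}

\maketitle

\section{Introduction}

We study a local-to-global problem for elliptic fibrations: how much of the integral homology of the total space is visible in the fibers?

In the ``Brieskorn-Grothendieck program'' of Grassi and Weigand \cite{GW}, the codimension one strata of the discriminant of an elliptic Calabi-Yau variety $X\to B$ give a Lie algebra, and the curves in the fibers give the weights of its representations. These data are local on $B$. F-theory also attaches to $X$ a compact Lie \emph{group}, which depends on global invariants, namely the Mordell-Weil group \cite{AM,MMTW} and the torsion in homology \cite{MPTW}. Its charges form a quotient $\Lambda$ of $H_2(X,\Z)$. The curves in the fibers generate the subgroup $\Lambda_0$ of massless charges, and the group is recovered from the local representations exactly when $\Lambda_0=\Lambda$.

Morrison and Taylor \cite{MT} conjectured that for threefolds this holds up to two kinds of exceptional factors: the nonabelian ones on curves $C$ with $-K_B\cdot C\le 0$, and the abelian ones with no charged matter. We prove the conjecture (Conjecture \ref{MCS} and Theorem \ref{main}). We make no genericity assumption, we allow the $\Q$-factorial terminal singularities of \cite{GW}, and we include the discrete charges, which \cite{MT} leaves aside. When $-K_B$ is big we find that $\Lambda/\Lambda_0\simeq(\Z/2)^a\oplus(\Z/3)^b$, with one explicit summand for each cluster of curves which appears in Table \ref{tab} (Theorem \ref{clusters}). The quotient can be infinite only for generalized Schoen fiber products and for $E^3/\mu_3$, and its rank is at most $8$.

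In any dimension, if $-K_B$ has Iitaka dimension at least two, we identify the dual of $\Lambda/\Lambda_0$ with a finite group of torsion sections defined near the stable base locus of $-K_B$ (Theorem \ref{anydim}). This applies to every toric base. Over a weak Fano base $\Lambda=\Lambda_0$, and every central element which acts trivially on the local representations comes from a global torsion section (Corollary \ref{fano}). Theorem \ref{rank} proves, in any dimension, the bounds predicted by Wang \cite{Wang} for bases which support an abelian factor with no charged matter.

Morrison and Taylor checked their conjecture on many families of Weierstrass equations. Its exceptions are studied as one-form symmetries in \cite{ADL,CLT}, and \cite{LNP} treats the related question for the full spectrum of a string probe. We know of no earlier general proof. The fiber products are those of \cite{Schoen,MPT}. Over $\PP^2$ the Weierstrass model is a blowup of a weighted hypersurface, and our vanishing theorem is close to the classical Lefschetz theorem; this description is used with rational coefficients in \cite{HK}. Over a general base $-K_B$ is not even nef. Our main observation is that the tensor product with the sheaf $R^1\pi_*\Z$ of \emph{any} Weierstrass family is left exact for the perverse $t$-structure. We apply this on an affine cone, following Grothendieck's method of reducing global Lefschetz theorems to local ones \cite{SGA2}.

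In Section \ref{motivation} we define the charges and state the conjecture. In Section \ref{sheaf} we translate it into the cohomology of a constructible sheaf on $B$, and in Section \ref{lefschetz} we prove the Lefschetz theorem, which does not need the Calabi-Yau condition. Section \ref{higher} contains the applications in arbitrary dimension. Sections \ref{NHC} and \ref{threefolds} concern threefolds. We end with the F-theory interpretation, and with an example in which the local-to-global principle for deformations conjectured in \cite{GW} fails.

\section{Motivation: charges and massless charges}\label{motivation}

We work over $\C$ with the Euclidean topology. $B$ is a smooth projective variety of dimension $d\geq2$.

\begin{definition}\label{defW}
A \emph{Weierstrass family} $\pi:W\to S$ is given by $y^2=x^3+fx+g$, where $L$ is a line bundle on a variety $S$ and $f,g$ are arbitrary sections of $L^4,L^6$. We denote by $\sigma$ the zero section, by $\Delta=4f^3+27g^2$ the discriminant and by $\Sigma$ its zero set. A point is \emph{non-minimal} if $f$ and $g$ have multiplicities at least $4$ and $6$ there.

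A \emph{Weierstrass model} is a Weierstrass family over $B$ with $\Delta\not\equiv0$ and with no divisor of non-minimal points. It is \emph{Calabi-Yau} if $L=\cO(-K_B)$, $W$ has canonical singularities and $h^1(\cO_W)=h^2(\cO_W)=0$. For $d=2$ we also require, as in \cite{GW,MT}, that there are no non-minimal points; this can be achieved by blowing up $B$.
\end{definition}

\begin{definition}
Let $W$ be Calabi-Yau, and let $W'$ be its restriction to a Zariski open set $B'$ whose complement has codimension at least $3$. A \emph{flat model} is a proper birational morphism $\rho:X\to W'$ such that:
\begin{enumerate}
\item the fibers of $\rho$ have dimension at most one, and $\rho$ is an isomorphism over the smooth locus of $W'$;
\item $X$ has hypersurface singularities and is smooth in codimension two;
\item the exceptional prime divisors $D_i$, called the \emph{Cartan divisors}, are Cartier.
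\end{enumerate}
If $d=2$ then $B'=B$, and we allow $\rho$ to be bimeromorphic.
\end{definition}

Each $D_i$ lies over a component of $\Sigma$ and is disjoint from $\sigma$.

\begin{ex}
An equidimensional crepant resolution is a flat model. If $d=2$, $W$ has compound Du Val singularities. Hence every crepant $\Q$-factorial terminal model of $W$ is a flat model, and so are its analytic $\Q$-factorializations \cite[Sections 3, 4 and 8]{GW}.
\end{ex}

\begin{definition}
Let $E$ be a general fiber. The group of \emph{charges} is
\[
\Lambda=\Lambda(X)=H_2(X,\Z)\big/\big(\sigma_*H_2(B',\Z)+\Z[E]\big).
\]
The subgroup $\Lambda_0$ of \emph{massless charges} is generated by the irreducible components of the fibers of $X\to B'$. We define $\Lambda(W)$ in the same way for any Weierstrass model.
\end{definition}

If $X$ is a smooth projective threefold, $\Lambda$ modulo torsion is the charge lattice of \cite[Section 3.2]{MT}. We state the conjecture of \cite[Section 3.3]{MT} as follows, and compare with the original wording in Section \ref{physics}.

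\begin{conjecture}[Morrison-Taylor]\label{MCS}
Let $d=2$ and $\lambda\in\Lambda$. Assume that a nonzero multiple of $\lambda$ lies in $\Lambda_0$, and that $\lambda\cdot D_i=0$ for every Cartan divisor over a curve $C$ with $-K_B\cdot C\leq0$. Then $\lambda\in\Lambda_0$.
\end{conjecture}

The two assumptions say that $\lambda$ is neutral under the exceptional abelian and nonabelian factors, respectively.

\section{Torsion sections, depth, Cartan divisors}\label{sheaf}

\subsection{The sheaf $\cF$}
For a Weierstrass family put $\cF=R^1\pi_*\Z$. Its formation commutes with base change. Its stalk is free of rank $2$, $1$ or $0$ when the fiber is smooth, nodal or cuspidal, and $\cF_A:=\cF\otimes A=R^1\pi_*A$ for any abelian group $A$. The smooth points of the fibers form a group scheme, whose sheaf of holomorphic sections $\mathcal W$ sits in the exponential sequence
\begin{equation}\label{exp}
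0\to\cF\to L^{-1}\to\mathcal W\to0 .
\end{equation}
Thus $\cF_{\Q/\Z}$ is the sheaf of torsion sections which avoid the singular points of the fibers.

Below $A$ is $\Q$, $\Z/m$ or $\Q/\Z$, and $k$ is $\Q$ or $\Z/p$ with $p$ prime. Vanishing statements for $\Z/p$ extend to $\Z/m$ by exact sequences, and to $\Q/\Z$ by direct limits.

Recall that a constructible complex $K$ of $k$-vector spaces is in $\pD{r}$ if $\mathcal H^i(i_T^!K)=0$ for $i<r-\dim T$, for every stratum $T$ of an adapted stratification. We use three standard facts \cite[4.1, 4.2]{BBD}, \cite[Chapter 5]{Dimca}:
\begin{itemize}
\item $Ru_!$ preserves $\pD r$ if $u$ is affine (Artin), and $Ru_*$ does if $u$ is an immersion;
\item $u^*$ takes $\pD r$ to $\pD{r+e}$ if $u$ is smooth of relative dimension $e$;
\item the constant sheaf on a local complete intersection of dimension $n$ is in $\pD n$.
\end{itemize}

\begin{lemma}\label{texact}
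For any Weierstrass family $W\to S$ and any $K\in\pD r(S)$ we have $\cF\otimes K\in\pD r(S)$.
\end{lemma}

\begin{proof}
The statement is local, so we assume that $L$ is trivial. Let $u:O\to S$ be the complement of $W\setminus\sigma$ in $\C^2\times S$. It is smooth and affine of relative dimension two. By the projection formula,
\[
Ru_!k\otimes K=Ru_!u^*K\in\pD{r+2}.
\]
The direct images with compact supports of $k$ under $W\setminus\sigma\to S$ are $\cF_k$ in degree $1$ and $k$ in degree $2$. Hence $R^2u_!k=\cF_k$, $R^3u_!k=R^4u_!k=k$, and the other $R^iu_!k$ vanish. In the triangle
\[
(\tau_{\geq3}Ru_!k\otimes K)[-1]\longrightarrow\cF\otimes K[-2]\longrightarrow Ru_!k\otimes K\xrightarrow{+1}
\]
the first term is an extension of $K[-5]$ by $K[-4]$. Both outer terms are then in $\pD{r+2}$, and so is the middle one.
\end{proof}

\begin{corollary}\label{depth}
Let $W\to B$ be a Weierstrass model.
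\begin{enumerate}
\item If $Y\subset B$ is a closed subvariety, then $\mathcal H^i_Y(\cF_A)=0$ for $i<\operatorname{codim}Y$.
\item Let $\iota:B^\circ\to B$ be a dense Zariski open set disjoint from $\Sigma$. Then $\cF_A\to\iota_*\iota^*\cF_A$ is injective, and it is bijective for $A=\Q$. For $A=\Q/\Z$, the stalk of the cokernel at a general point of a divisor is the component group of the Kodaira fiber.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1) take $K=k\in\pD d$. Statement (2) holds in codimension one by Kodaira's list of monodromies, and the rest follows from (1).
\end{proof}

\begin{remark}\label{mult}
Where the $j$-invariant is large or infinite, and the fiber is not cuspidal, the group is $\C^*/q^{\Z}$ or $\C^*$. The roots of unity define there a local system $\cF^\mu\subset\cF_{\Q/\Z}$, which is the whole stalk at the nodal points. Around a fiber $I_n^*$, $n>0$, the monodromy acts by $-1$ on $\cF^\mu$ and on $\cF_{\Q/\Z}/\cF^\mu$. The section $-1\in\C^*$ is given by the simple root of the cubic in Tate's algorithm. It meets the \emph{near} component, that is, the simple component attached to the same double curve as the identity component.
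\end{remark}

\subsection{The dual of $\Lambda/\Lambda_0$}

\begin{lemma}\label{dual}
Let $A=\Q$ or $\Q/\Z$. For a Weierstrass model, $\Hom(\Lambda(W),A)=H^1(B,\cF_A)$. For a flat model, $\Hom(\Lambda/\Lambda_0,A)=H^1(B,\cF_A)$.
\end{lemma}

\begin{proof}
Since $A$ is divisible, $H^2(-,A)=\Hom(H_2(-,\Z),A)$. In the Leray spectral sequence of $\pi$ the bottom row is split off by $\sigma$, and $R^2\pi_*A=A$. So the classes in $H^2(W,A)$ which vanish on $\sigma$ and on $E$ form the group $H^1(B,\cF_A)$. The same holds over any connected open subset of $B$.

$W$ has rational singularities, so the fibers of $\rho$ are points or connected curves with $H^1=0$. Therefore $H^2(W',A)$ is the subgroup of the classes in $H^2(X,A)$ which vanish on all contracted curves. This gives $\Hom(\Lambda/\Lambda_0,A)=H^1(B',\cF_A)$, which equals $H^1(B,\cF_A)$ by Corollary \ref{depth}.
\end{proof}

If $X^\circ\subset X$ is smooth and its complement is a subvariety of codimension at least two, then
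\begin{equation}\label{restr}
H^i(X,A)\to H^i(X^\circ,A)\quad\text{is bijective for } i=1 \text{ and injective for } i=2.
\end{equation}
In fact $X$ is a local complete intersection whose singular locus has codimension at least three.

\begin{lemma}\label{support}
Let $X$ be a flat model, $\Gamma\subset B$ a divisor and $Y\subset B$ a subvariety of codimension at least two. If $\alpha\in H^1(B,\cF_{\Q/\Z})$ vanishes on $B\setminus(\Gamma\cup Y)$, then $\alpha=\sum a_i[D_i]$ in $H^2(X,\Q/\Z)$, where $a_i\in\Q/\Z$ and the $D_i$ lie over $\Gamma$.
\end{lemma}

\begin{proof}
Choose $X^\circ$ disjoint from the preimage of $Y$, and such that the reduced preimage of $\Gamma$ in $X^\circ$ is smooth. By the Gysin sequence, $\alpha|_{X^\circ}$ is a combination of the components of this preimage. Each component is a Cartan divisor, or differs from the pullback of a component of $\Gamma$ by Cartan divisors over $\Gamma$. By \eqref{restr}, $\alpha-\sum a_i[D_i]$ is then the pullback of a class on $B'$. Restriction to $\sigma$ shows that this class is zero.
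\end{proof}

\section{A Lefschetz theorem for singular Weierstrass models}\label{lefschetz}

\subsection{Vanishing on the cone}
Let $\C^*$ act on $\C^n$ with positive weights, of which the first two are $4$ and $6$. Let $\cF^0$ be the sheaf of the family $y^2=x^3+z_1x+z_2$ over $\C^n$.

\begin{proposition}\label{cone}
Let $K\in\pD r(\C^n)$ have cohomology sheaves which are locally constant on the $\C^*$-orbits. Then $H^i(\C^n\setminus0,\cF^0\otimes K)=0$ for $i\leq r-2$.
\end{proposition}

\begin{proof}
The cohomology sheaves of $\cG=\cF^0\otimes K$ are constant on the orbits of $\R_{>0}$, which contract $\C^n$ to the origin. So $H^*(\C^n,\cG)$ is the cohomology of the stalk $\cG_0$. This stalk is zero, because the fiber over $0$ is cuspidal. Hence $H^i(\C^n\setminus0,\cG)=H^{i+1}_{\{0\}}(\cG)$, which vanishes for $i+1<r$ by Lemma \ref{texact}.
\end{proof}

Now let $W\to B$ be a Weierstrass model such that $L$ has Iitaka dimension $\kappa\geq1$. Let $Z=\bigcap_{m>0}\operatorname{Bs}|L^m|$ be the stable base locus and $U=B\setminus Z$. Both $f$ and $g$ vanish on $Z$. Therefore
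\begin{equation}\label{compact}
\cF|_Z=0,\qquad H^1(B,\cF_A)=H^1_c(U,\cF_A).
\end{equation}
Choose $m$ such that $|L^m|$ has base locus $Z$ and defines the Iitaka fibration, and let $s_3,\dots,s_n$ be a basis of $H^0(B,L^m)$. Let $\nu:U^\times\to U$ be the $\C^*$-bundle on which the sections of $L^l$ become functions of degree $l$. We obtain an equivariant morphism
\[
\phi=(f,g,s_3,\dots,s_n):U^\times\longrightarrow\C^n,\qquad \phi^*\cF^0=\nu^*\cF .
\]
Its image has dimension $\kappa+1$ and does not contain $0$. A general fiber of $\phi$ is a finite \'etale cover of a general fiber of the Iitaka fibration of $U$.

\begin{proposition}\label{vanish}
Let $\alpha\in H^1(B,\cF_A)$.
\begin{enumerate}
\item If $\kappa\geq2$, then $\alpha|_U=0$.
\item If $\kappa=1$, then $\nu^*\alpha$ vanishes on the general fiber of $\phi$.
\end{enumerate}
\end{proposition}

\begin{proof}
We can assume that $A$ is $\Q$ or finite. By \eqref{compact}, $\alpha$ is supported on a compact subset of $U$. The preimage of this subset in $U^\times$ is proper over $\C^n\setminus0$. So $\nu^*\alpha\in H^1(U^\times,\nu^*\cF_A)$ comes from the cohomology on $\C^n\setminus 0$ of the first complex in
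\[
R\phi_!\,\phi^*\cF^0_A=\cF^0\otimes R\phi_!A\longrightarrow\cF^0\otimes R\phi_*A\longrightarrow R\phi_*\,\phi^*\cF^0_A .
\]
In particular it is the image of a class $\tilde\alpha\in H^1(\C^n\setminus0,\cF^0\otimes R\phi_*A)$.

(1) We claim that $R\phi_*k\in\pD3(\C^n)$. Take an adapted stratification with $\C^*$-invariant strata $T$. By base change, $i_T^!R\phi_*k=R\phi_*\,i^!_{\phi^{-1}T}k$.
\begin{itemize}
\item If $\dim T=0$, then $T$ is the origin and $\phi^{-1}T$ is empty.
\item If $\dim T$ is $1$ or $2$, then $\phi^{-1}T$ has positive codimension in the smooth irreducible variety $U^\times$. So the complex lies in degrees $\geq2$.
\item If $\dim T\geq3$, it is enough that the complex lies in degrees $\geq0$.
\end{itemize}
This proves the claim. Proposition \ref{cone} gives $\tilde\alpha=0$, and so $\nu^*\alpha=0$. The fibers of $\nu$ are connected, hence $\nu^*$ is injective on $H^1(U,\cF_A)$.

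(2) Let $i:Y\to\C^n$ be a smooth, dense, invariant open subset of the image, over which $\phi$ is a topological fiber bundle. For any local system $\mathcal V$ of $k$-vector spaces on the surface $Y$ we have $Ri_*\mathcal V\in\pD2$. By Proposition \ref{cone}, $\cF^0\otimes i_*\mathcal V$ has no sections on $\C^n\setminus0$. By left exactness the same holds for local systems of finite groups. Apply this to $\mathcal V=i^*R^1\phi_*A$ and to the section defined by $\tilde\alpha$.
\end{proof}

\subsection{The local-to-global principle}

\begin{definition}
The group of \emph{local torsion sections along $Z$} is
\[
\cT=\varinjlim_{\Omega\supset Z}H^0(\Omega\setminus Z,\cF_{\Q/\Z}),
\]
where $\Omega$ runs over the Euclidean neighborhoods of $Z$. If $Z$ is empty, $\cT=0$.
\end{definition}

\begin{lemma}\label{ctau}
Let $\Omega\subset B$ be open and connected, and let $\tau\in H^0(\Omega\setminus Z,\cF_{\Q/\Z})$ have prime order $p$. Then $\tau$ vanishes nowhere, and its coordinates $x(\tau)$, $y(\tau)$ extend to sections of $L^2$, $L^3$ on $\Omega$. The section
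\[
c(\tau)=3x(\tau)^2+f\ \text{ of }L^4\quad(p=2),\qquad c(\tau)=y(\tau)\ \text{ of }L^3\quad(p>2)
\]
has no zeros outside $Z$.
\end{lemma}

\begin{proof}
The $p$-torsion of the group scheme is \'etale and separated over $B$, so $\tau$ does not meet $\sigma$. The function $x(\tau)$ is a root of the $p$-division polynomial, whose leading coefficient is a nonzero constant. Hence $x(\tau)$ and $y(\tau)$ are locally bounded near $Z$, and they extend. Finally, a smooth point of a fiber has order two if and only if $y=0$, and then $3x^2+f\neq0$ by smoothness.
\end{proof}

\begin{thm}\label{lef}
Let $W\to B$ be a Weierstrass model with $\kappa(B,L)\geq2$. Then $H^0(U,\cF_{\Q/\Z})=0$ and
\[
\Hom(\Lambda(W),\Q/\Z)=H^1(B,\cF_{\Q/\Z})\simeq\cT .
\]
This group is finite and is annihilated by $12$. In particular, if $L$ is also semiample, then $H_2(W,\Z)=H_2(B,\Z)\oplus\Z[E]$.
\end{thm}

\begin{proof}
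Let $\iota:U\to B$ be the inclusion. By \eqref{compact}, the cokernel of $\cF_{\Q/\Z}\to\iota_*\iota^*\cF_{\Q/\Z}$ is the restriction of the second sheaf to $Z$. We obtain an exact sequence
\[
H^0(U,\cF_{\Q/\Z})\to\cT\to H^1(B,\cF_{\Q/\Z})\to H^1(U,\cF_{\Q/\Z}).
\]
The last map is zero by Proposition \ref{vanish}.

Suppose that the first group is not zero. By Lemma \ref{ctau} there is a divisor $D$ in $|L^3|$ or $|L^4|$ with support in $Z$. A multiple of $D$ has a nonzero moving part $|M|$, and $|M|$ has a member $D'$ supported on $D$. Let $\epsilon>0$ be maximal with $D-\epsilon D'\geq0$. Some component of $D$ does not occur in $D-\epsilon D'$. For general $M$ it does not occur in $D-\epsilon D'+\epsilon M\sim_\Q D$ either. So this component is not contained in $Z$, a contradiction.

The Kodaira fibers over the divisorial components of $Z$ are additive, and their component groups have order at most $4$. An element of $\cT$ which is trivial in all these groups extends across $Z$ as a section of $\cF_{\Q/\Z}$, by Corollary \ref{depth}. It is then zero by \eqref{compact}. So $\cT$ embeds in the product of the component groups.
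\end{proof}

\section{Calabi-Yau varieties of any dimension}\label{higher}

From now on $W$ is Calabi-Yau and $\kappa=\kappa(B,-K_B)$. Since $\Delta\not\equiv0$, we have $\kappa\geq0$.

\subsection{Charges and the Mordell-Weil torsion}
For a flat model $X$, let $\mathcal C\subset\bigoplus_i(\Q/\Z)D_i$ be the subgroup of the elements whose degree on every fiber component is zero in $\Q/\Z$. The $D_i$ correspond to the simple coroots of the gauge algebra \cite[Section 8]{GW}. So $\mathcal C$ consists of the central elements of the simply connected group which act trivially on all massless charges. It is defined by conditions which are local on $B$.

\begin{thm}\label{anydim}
Let $X$ be a flat model and assume $\kappa\geq2$.
\begin{enumerate}
\item $\Lambda/\Lambda_0$ is the finite group dual to $\cT$.
\item If $\lambda\in\Lambda$ and $\lambda\cdot D_i=0$ for all Cartan divisors over $Z$, then $\lambda\in\Lambda_0$. In particular $\Lambda_0$ contains the torsion of $\Lambda$.
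\item There is an exact sequence $0\to\MW(W)_{\rm tors}\to\mathcal C\to\cT\to0$.
\end{enumerate}
\end{thm}

\begin{proof}
Statement (1) follows from Lemma \ref{dual} and Theorem \ref{lef}. By Proposition \ref{vanish} and Lemma \ref{support}, every character of $\Lambda/\Lambda_0$ is a combination of Cartan divisors over $Z$. This proves (2) and the surjectivity in (3).

Put $A=\Q/\Z$. By \eqref{restr} and the Gysin sequence, the kernel of $\bigoplus AD_i\to H^2(X,A)$ is $H^1(W_{\rm reg},A)/H^1(X,A)$. Here
\[
H^1(X,A)=H^1(W',A)=H^1(B,A)\oplus H^0(B,\cF_A),
\]
and the last summand is zero by Theorem \ref{lef}. The group $H^1(W|_{B\setminus\Sigma},A)$ is the sum of $H^1(B\setminus\Sigma,A)$ and of the classes which vanish on $\sigma$. The latter form the group $H^0(B\setminus\Sigma,\cF_A)=\MW(W)_{\rm tors}$. They have no residues along $\pi^{-1}(\Sigma)$, because $\sigma$ meets each of its components transversally. Hence $H^1(W_{\rm reg},A)=H^1(B,A)\oplus\MW(W)_{\rm tors}$.
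\end{proof}

\begin{corollary}\label{fano}
If $-K_B$ is nef and big, then $\Lambda=\Lambda_0$ and $\MW(W)_{\rm tors}=\mathcal C$.
\end{corollary}

\begin{proof}
$Z$ is empty by the base point free theorem.
\end{proof}

Any subset of codimension three can be removed from $B'$. So the curves over the strata of codimension one and two are enough in these statements.

\subsection{Abelian factors with no charged matter}

\begin{thm}\label{rank}
Assume that $\Lambda(W)$ is infinite. Then $\kappa\leq1$, and $h^0(B,-lK_B)\leq l+1$ for all $l>0$.

If $\kappa=1$, the Iitaka fibration is a pencil $h:B\dashrightarrow\PP^1$ whose general member has Kodaira dimension $0$ and geometric genus $1$. Moreover $W$ is birational to the pullback of a rational elliptic surface $J\to\PP^1$, and $\rk\Lambda(W)\leq\rk\MW(J)\leq8$.
\end{thm}

Wang \cite{Wang} derived the bounds for $l=4,6$ from a conjecture on the counting of Weierstrass moduli, and conjectured the existence of a pencil of Calabi-Yau varieties on $B$.

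\begin{proof}
Theorem \ref{lef} gives $\kappa\leq1$, and there is nothing more to prove if $\kappa=0$. Let $\kappa=1$. The base of $h$ is $\PP^1$ because $h^1(\cO_B)=0$. Choose dense open sets $B^\circ\subset B\setminus\Sigma$ and $V\subset\PP^1$ such that $h:B^\circ\to V$ is a topological bundle with connected fibers. By Corollary \ref{depth} and Proposition \ref{vanish}(2), restriction gives an injection
\[
H^1(B,\cF_\Q)\hookrightarrow H^1\big(V,h_*(\cF_\Q|_{B^\circ})\big).
\]
So $\cF_\Q$ has a nonzero section on the fibers of $h$.

The $j$-invariant is a function on $V$. After shrinking $V$, the family $W|_{B^\circ}$ is therefore the twist of an elliptic curve over $V$ by a character of $\pi_1(B^\circ)$ with values in $\mu_4$ or $\mu_6$. The nonzero section forces this character to be trivial on the fibers, so it comes from $\pi_1(V)$. Thus $W|_{B^\circ}$ is the pullback of a relatively minimal elliptic surface $J$. Since $W$ dominates $J$, we have $q(J)=p_g(J)=0$, and $J$ is rational.

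Every $t\in\PP^1$ is the image of a divisor of $B$. A class in $H^1(B,\cF_\Q)$ vanishes on a small disc transversal to this divisor. So the corresponding class on $V$ vanishes on a punctured disc around $t$. The classes with this property form the parabolic cohomology of $J$, which is $\MW(J)\otimes\Q$. This bounds the rank.

Let $M$ be the class of the pencil, and $f_J$, $g_J$ the minimal Weierstrass coefficients of $J$. As $W$ is minimal in codimension one,
\begin{equation}\label{u}
h^*f_J=u^4f,\qquad h^*g_J=u^6g,\qquad u\in H^0(B,M+K_B),
\end{equation}
and $u$ vanishes only over the additive fibers of $J$. A multiple of $M$ is the moving part of a multiple of $-K_B$, so the ratios of sections of $lM$ are functions on $\PP^1$. Hence $h^0(-lK_B)\leq h^0(lM)=l+1$.

Let $F$ be a general fiber on a resolution $\tilde B\to B$ of the pencil. By \eqref{u}, $K_F$ is the restriction of an exceptional divisor. An effective exceptional divisor $G$ has $h^0(F,G|_F)=1$. Otherwise, for large $l$, two sections of $G+lF$ would give sections of $lM$ whose ratio is not constant on $F$. So $F$ has Kodaira dimension at most $0$. Finally $p_g(F)\geq1$, because $W$ has a holomorphic volume form and is birationally fibered in the products $F\times E$.
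\end{proof}

\section{Threefolds: the stable base locus (and non-Higgsable clusters)}\label{NHC}

In the rest of the paper $d=2$. Let $-K_B=P+N$ be the Zariski decomposition, with $P$ nef and $N=\sum n_iC_i$.

\begin{lemma}\label{zariski}
\begin{enumerate}
\item $P$ is semiample, $Z=\Supp N$, and $N$ has multiplicity less than $1$ at every point.
\item $Z$ is the exceptional locus of a morphism $B\to\bar B$ to a projective surface with quotient singularities. Its connected components are normal crossing trees of smooth rational curves.
\item The Kodaira fiber over a $(-1)$-curve contained in $Z$ has type $II$.
\end{enumerate}
\end{lemma}

\begin{proof}
The linear system spanned by $f^3$ and $g^2$ has multiplicity at most $10$ at every point. Averaging many general members and dividing by $12$, we obtain an effective $D\sim_\Q-K_B$ of multiplicity less than $1$ everywhere. Then $N\leq D$. For small $\epsilon>0$ the pair $(B,(1+\epsilon)D)$ is klt, with log canonical class $-\epsilon K_B$. The minimal model program and abundance for klt surfaces \cite{KM,Fujita} give (1) and (2).

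Let $C_0\subset Z$ be a $(-1)$-curve. Its contraction is again a resolution of $\bar B$, so $C_0$ meets the rest of $Z$ in at most two points. The equation $N\cdot C_0=1$ shows that $C_0$ meets a curve $C_1$ with $n_1>\frac12$. The divisors of $f$ and $g$ contain $4N$ and $6N$. So $(f,g)$ has orders at least $(3,4)$ on $C_1$ and $(1,1)$ on $C_0$. The point $C_0\cap C_1$ is minimal, hence $\ord_{C_0}g=1$.
\end{proof}

\begin{thm}\label{clusters}
Let $X$ be a flat model of a Calabi-Yau threefold with $-K_B$ big. Then $\Lambda/\Lambda_0$ is a direct sum over the connected components of $Z$. A component contributes the group in Table \ref{tab} if its self-intersections and Kodaira types are listed there, and it contributes $0$ otherwise.
\end{thm}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}\hline
Self-intersections & $n_i$ & Types & Algebra & Group\\\hline
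$-3$ & $\frac13$ & $IV$ & $\mathfrak{su}(3)$ & $\Z/3$\\
$-4$ & $\frac12$ & $I_0^*$ & $\mathfrak{so}(8)$ & $(\Z/2)^2$\\
$-4$ & $\frac12$ & $I_n^*,\ n>0$ & $\mathfrak{so}(l),\ l>8$ & $\Z/2$\\
$-6$ & $\frac23$ & $IV^*$ & $\mathfrak e_6$ & $\Z/3$\\
$-8$ & $\frac34$ & $III^*$ & $\mathfrak e_7$ & $\Z/2$\\
$-2,-3,-2$ & $\frac14,\frac12,\frac14$ & $III,\ I_0^*,\ III$ & $\mathfrak{su}(2)\oplus\mathfrak{so}(7)\oplus\mathfrak{su}(2)$ & $\Z/2$\\\hline
\end{tabular}
\medskip
\caption{The contributions to $\Lambda/\Lambda_0$. The configurations of curves are among the non-Higgsable clusters of \cite{MT12}.}\label{tab}
\end{table}

\begin{proof}
By Theorem \ref{anydim} we must compute $H^0(\Omega\setminus Z_0,\cF_{\Q/\Z})$, where $\Omega$ is a small neighborhood of a connected component $Z_0$ of $Z$. Since $Z_0$ is negative definite, the divisor of a section of $-lK_B$ on $\Omega$ contains $lN$. Its orders along $Z_0$ are exactly those of $lN$ if and only if it has no other component which meets $Z_0$.

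Suppose that there is a section $\tau$ of prime order $p$. It gives an element of order $p$ in the component group of every curve of $Z_0$. Hence $p\leq3$, and $b_i=-C_i^2\geq2$ by Lemma \ref{zariski}(3). By Lemma \ref{ctau}, the divisor of $c(\tau)$ is $3N$ if $p=3$ and $4N$ if $p=2$. Adjacent curves satisfy $n_i+n_j<1$, and adjunction gives
\[
b_i(1-n_i)=2-\sum_{C_j\text{ adjacent to }C_i}n_j .
\]

\noindent\underline{Case 1}: $p=3$. A curve with $n_i=\frac23$ has no neighbors, and $b_i=6$. A curve with $n_i=\frac13$ and $v$ neighbors has $b_i=3-v/2$, so $v\neq1$. As $Z_0$ is a finite tree, it is then a single $(-3)$-curve.

In both cases $2n_i\notin\Z$, so $x(\tau)^3+fx(\tau)$ has order greater than $6n_i$. Thus $\ord g=\ord y(\tau)^2=6n_i$, and the type is $IV^*$ or $IV$.

\smallskip
\noindent\underline{Case 2}: $p=2$. A curve with $n_i=\frac34$ has no neighbors, and $b_i=8$. A curve with $n_i=\frac14$ has $b_i=2$, and it has either two neighbors with coefficient $\frac14$ or a single neighbor with coefficient $\frac12$. The first alternative cannot occur, since the curves with coefficient $\frac14$ would contain a tree without ends. A curve with $n_i=\frac12$ and $v$ neighbors has $b_i=4-v/2$. The value $v=4$ gives the diagram $\tilde D_4$, which is not negative definite. So $Z_0$ is $(-8)$, $(-4)$ or $(-2,-3,-2)$.

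Write $x=x(\tau)$ and $c=c(\tau)$. Then $\Delta=c^2(4c-9x^2)$, and $x^2/c$ is holomorphic near $Z_0$, hence constant on $Z_0$. For $(-8)$ and $(-2,-3,-2)$ the constant is zero, because some $2n_i$ is not an integer. So $\Delta/c^3$ is a unit, and the types are as listed. On a $(-4)$-curve $c$ has order exactly $2$. Since $f=c-3x^2$ and $g=-x^3-fx$, either $\ord f=2$ or $\ord g=3$, and the type is $I_n^*$.

\smallskip
It remains to compute the groups. In all rows except the third, $\Delta$ has the orders of $12N$, so no other component of $\Sigma$ meets $Z_0$. The link of $Z_0$ is a lens space, whose fundamental group is generated by a loop around an end curve. The group of sections is therefore the component group of that curve.

In the third row the residual discriminant has degree $4n>0$ on $Z_0$, so there are nodal fibers over $\Omega\setminus Z_0$. Every section then lies in $\cF^\mu$. By Remark \ref{mult} the sections of $\cF^\mu$ are $\pm1$.
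\end{proof}

\section{Massless charge sufficiency for Calabi-Yau threefolds}\label{threefolds}

\subsection{The general case}

\begin{thm}\label{main}
Conjecture \ref{MCS} holds for every flat model of a Calabi-Yau threefold. In particular $\Lambda_0$ contains the torsion of $\Lambda$. The group $\Lambda/\Lambda_0$ is finite, except possibly in the following cases:
\begin{enumerate}
\item $B$ has a genus one fibration over $\PP^1$, and $X$ is birational to $J\times_{\PP^1}B$ for a rational elliptic surface $J$. The rank of $\Lambda/\Lambda_0$ is at most $8$.
\item $X$ is birational to $E^3/\mu_3$, with $j(E)=0$. The rank of $\Lambda/\Lambda_0$ is $4$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\alpha\in H^1(B,\cF_{\Q/\Z})$ be a character of $\Lambda/\Lambda_0$. We call a character \emph{divisible} if it comes from $H^1(B,\cF_\Q)$; such a character vanishes on the torsion of $\Lambda/\Lambda_0$. We will prove:
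\begin{enumerate}
\item[$(*)$] $\alpha$ is the sum of a divisible character and of a combination of Cartan divisors over curves with $-K_B\cdot C\leq0$.
\end{enumerate}
Then every character vanishes on a charge $\lambda$ as in Conjecture \ref{MCS}, and so $\lambda\in\Lambda_0$.

A curve in $Z$ has negative self-intersection. If $-K_B\cdot C>0$, it is a $(-1)$-curve, and it carries no Cartan divisors by Lemma \ref{zariski}(3). By Lemma \ref{support}, $(*)$ holds as soon as $\alpha$ agrees on $U$ with a divisible character.

\medskip
\noindent\underline{Case 1}: $\kappa=2$. Here $\alpha|_U=0$ by Proposition \ref{vanish}, and $\Lambda/\Lambda_0$ is finite.

\medskip
\noindent\underline{Case 2}: $\kappa=0$. Now $P\sim_\Q0$, so $K_{\bar B}$ is torsion. Its order $n$ divides $4$ or $6$, because $f$ or $g$ is nonzero. Also $n>1$, since otherwise $N=0$, $K_B\sim0$ and $W=B\times E$. The canonical $\mu_n$-cover $S\to\bar B$ is \'etale in codimension one. The surface $S$ is a K3 surface with Du Val singularities or an abelian surface.

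Let $S^\circ$ be the preimage of $U$; its complement in $S$ is finite. On $S^\circ$ the coefficients $f,g$ become constants. So $W|_U=(S^\circ\times E)/\mu_n$, with $\mu_n\subset\operatorname{Aut}(E,0)$.

Put $H=H^1(E,\Z)$. If $\zeta$ generates $\mu_n$, then $1-\zeta$ is surjective on $H_{\Q/\Z}$. So $H^1(\mu_n,H_{\Q/\Z})=0$, and $\alpha|_U$ is determined by its pullback to $S^\circ$. By \eqref{compact} this pullback extends to $S$. It is thus an element of $\Hom_{\mu_n}(H_1(S,\Z),H_{\Q/\Z})$. If $S$ is a K3 surface this group is zero, and $\alpha|_U=0$. The same argument with rational coefficients, together with Corollary \ref{depth}(2), shows that $\Lambda/\Lambda_0$ is finite.

Let $S$ be abelian. It has no invariant holomorphic $1$-form, so $\zeta$ has a fixed point. The action is free in codimension one and faithful on $2$-forms. Hence both eigenvalues of $\zeta$, and their product, are primitive $n$-th roots of unity. This forces $n=3$ and a scalar action. Then $S\simeq E^2$, and $H_1(S,\Z)$ is a free module of rank two over the Eisenstein integers. It follows that both maps in
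\[
H^1(B,\cF_\Q)=H^1_c(S^\circ,H_\Q)^{\mu_3}\to\Hom_{\mu_3}(H_1(S,\Z),H_\Q)\to\Hom_{\mu_3}(H_1(S,\Z),H_{\Q/\Z})
\]
are surjective. This proves $(*)$. The first map is also injective by Corollary \ref{depth}(2), so the rank is $4$.

\medskip
\noindent\underline{Case 3}: $\kappa=1$. The divisor $P$ defines a morphism $h:B\to\PP^1$ with connected fibers. Since $P\cdot N=0$, the divisor $N$ is vertical and the general fiber has genus one. Choose a dense open set $V\subset\PP^1$ over which $h$ is smooth and $K_B$ is trivial. Then $f$ and $g$ are functions on $V$, and we can assume that $\Delta$ has no zeros there.

So $W$ is birational to the pullback of an elliptic surface $J$. As in the proof of Theorem \ref{rank}, $J$ is rational and \eqref{u} holds. That theorem also gives the bound on the rank.

Let $\cE$ be the sheaf $R^1\pi_*\Z$ of the Weierstrass model of $J$. By \eqref{u} there is a map $h^*\cE\to\cF$: it is an isomorphism away from the additive fibers of $J$, and over these $h^*\cE$ is zero. We write $\iota$ for both inclusions $V\subset\PP^1$ and $h^{-1}V\subset B$. The orthogonal complement of the fiber and the zero section in $H^2(J,\Z)$ is the lattice $E_8$, up to sign. Let $R\subset E_8$ be spanned by the fiber components which do not meet the zero section.

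\smallskip
\noindent\emph{Claim 1: After subtracting a divisible character, $\alpha$ vanishes on $h^{-1}V$.}

\noindent\emph{Proof of Claim 1.} Since $K_B$ is trivial over $V$, a general fiber of $\phi$ is a disjoint union of copies of a general fiber of $h$. By Proposition \ref{vanish}(2), $\alpha=h^*\beta$ on $h^{-1}V$, with $\beta\in H^1(V,\cE_{\Q/\Z})$. We show that $\beta$ vanishes on a punctured disc around each $t\notin V$.

If $J_t$ is additive, the monodromy has no eigenvalue $1$, so the first cohomology of the punctured disc with values in $\cE_{\Q/\Z}$ is zero. Otherwise $K_B$ is trivial near $h^{-1}(t)$, by \eqref{u}. By the canonical bundle formula $h^{-1}(t)$ is a Kodaira fiber which is not multiple. So $h$ has a section over a small disc, and $\alpha$ vanishes on this section.

Thus $\beta\in H^1(\PP^1,\iota_*\iota^*\cE_{\Q/\Z})$. The quotient of this sheaf by $\cE_{\Q/\Z}$ has finite support, so $\beta$ lifts to $H^1(\PP^1,\cE_{\Q/\Z})$. As in Lemma \ref{dual}, the latter group is $\Hom(E_8/R,\Q/\Z)\subset E_8\otimes\Q/\Z$. Lift further to $E_8\otimes\Q=R^\perp_\Q\oplus R_\Q$. The first component comes from $H^1(\PP^1,\cE_\Q)$, and it pulls back to a divisible character. The second vanishes over $V$. This proves Claim 1.

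\smallskip
We can now write $\alpha=\partial\xi$, where $\xi$ is a global section of $\cQ=\iota_*\iota^*\cF_{\Q/\Z}/\cF_{\Q/\Z}$ and $\partial$ is the connecting map. The class $\alpha$ vanishes outside the support of $\xi$, which lies in fibers of $h$. A curve in a fiber with $-K_B\cdot C>0$ is a $(-1)$-curve. By Lemma \ref{support} it is enough to arrange that $\xi$ vanishes at the general point of each such curve. By \eqref{u} these curves occur only over the additive fibers of $J$. Let $m_C$ denote the multiplicity of a curve $C$ in its fiber.

\smallskip
\noindent\emph{Claim 2: Let $J_t$ be additive with $j(t)\neq\infty$, and let $C_0\subset h^{-1}(t)$ be a $(-1)$-curve. Then $W$ has type $I_0$ or $II$ over $C_0$, so $\cQ$ is generically zero on $C_0$.}

\noindent\emph{Proof of Claim 2.} Let $e\in\{2,3,4,6,8,9,10\}$ be the Euler number of $J_t$. Then $\delta_C=\ord_C\Delta$ is the remainder of $e\,m_C$ modulo $12$. Put $\delta=\delta_{C_0}$ and suppose $\delta\geq3$. Near the fiber $\Delta$ divides $f^3$ and $g^2$, so it has multiplicity at most $11$ at every point. Together with $-12K_B\cdot C_0=12$ this gives
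\[
\delta_C\leq11-\delta\ \text{ if } C \text{ is adjacent to } C_0,\qquad\sum_{C\neq C_0}\delta_C\,(C\cdot C_0)=12+\delta .
\]
After contracting $C_0$, the reduced fiber has a point of multiplicity $r=\sum_{C\neq C_0}C\cdot C_0$. This fiber is obtained from a Kodaira fiber by blowups. So $r\leq3$, and $r=3$ only arises from the types $IV$, $III$, $II$, where the three branches have multiplicities $(1,1,1)$, $(1,1,2)$, $(1,2,3)$.

If $r\leq2$, then $12+\delta\leq22-2\delta$ and $\delta=3$. So $3\mid e$, every adjacent $\delta_C$ is at most $6$, and their sum cannot be $15$.

If $r=3$, then $12+\delta\le 33-3\delta$ and $\delta\in\{3,4\}$. Here $m_{C_0}\in\{3,4,6\}$, and the branch of multiplicity one gives $e\leq11-\delta$. The congruence $e\,m_{C_0}\equiv3\pmod{12}$ requires $e=9$, which is too large. The congruence $e\,m_{C_0}\equiv4\pmod{12}$ then requires $m_{C_0}=e=4$. But now the branch of multiplicity two has $\delta_C=8>7$. This proves Claim 2.

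\smallskip
$J$ has Euler number $12$, so it has at most one fiber $J_t$ of type $I_n^*$ with $n>0$. Assume that there is one, and let $\Phi=h^{-1}(t)$. Over a component $C$ of $\Phi$ the type is $I_{nm_C}$ if $m_C$ is even, and $I^*_{nm_C}$ if $m_C$ is odd. Two odd components cannot meet, as there are no non-minimal points. A $(-1)$-curve satisfies $m_{C_0}=\sum_{C\neq C_0}m_C(C\cdot C_0)$, so its multiplicity is even. Hence $W$ is generically nodal over every $(-1)$-curve in $\Phi$.

On a punctured neighborhood of $\Phi$ let $\cG=\cF_{\Q/\Z}/\cF^\mu$. It is the pullback of a local system on the punctured disc, with monodromy $-1$. The map $\iota_*\iota^*\cF_{\Q/\Z}\to\iota_*\cG$ annihilates the stalks of $\cF_{\Q/\Z}$ along $\Phi$. So $\xi$ defines a section of $\iota_*\cG$ along the compact set $\Phi$, that is, an element $\varepsilon(\xi)\in\Z/2$. If $\varepsilon(\xi)=0$, then $\xi$ vanishes at all nodal points of $\Phi$, and we are done. Otherwise we first subtract from $\xi$ the section given by the last claim.

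\smallskip
\noindent\emph{Claim 3: There is $\xi'\in H^0(B,\cQ)$ such that $\partial\xi'$ is divisible and $\varepsilon(\xi')\neq0$.}

\noindent\emph{Proof of Claim 3.} The fiber $J_t$ contributes the root lattice $D_{n+4}\subset\Z^{n+4}$ to $R$. The identity and near components correspond to the subgroup $\Z^{n+4}/D_{n+4}$ of its discriminant group, and the sections of $J$ generate $E_8/R$ \cite{Shioda}. If every section met one of these two components, the projection of $E_8$ to $D_{n+4}\otimes\Q$ would lie in $\Z^{n+4}$. By unimodularity $\Z^{n+4}\subset E_8$, which is impossible because $E_8$ is even. So some section $s$ meets neither of them.

Let $\xi_s$ be the collection of the components met by $s$, viewed as a section of $\iota_*\iota^*\cE_{\Q/\Z}/\cE_{\Q/\Z}$. Locally $s$ is the sum of a torsion section which represents $\xi_s$ and of a section of the identity component. So $\partial\xi_s$ becomes zero in the cohomology of the sheaf of sections of the identity component. By \eqref{exp} its Bockstein image in $H^2(\PP^1,\cE)$ is zero, that is, it comes from $H^1(\PP^1,\cE_\Q)$. Take $\xi'=h^*\xi_s$. By Remark \ref{mult} and the choice of $s$, we have $\varepsilon(\xi')\neq0$.
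\end{proof}

\subsection{F-theory interpretation}\label{physics}

The identity component of $\Hom(\Lambda,\R/\Z)$ is a maximal torus of the gauge group $G$. The torsion of $\Lambda$, computed on an analytic $\Q$-factorialization, records discrete charges \cite{MPTW}. The elements which act trivially on all massless states form the subgroup $\Hom(\Lambda/\Lambda_0,\R/\Z)$. By Theorem \ref{main} this subgroup lies in the product of the exceptional factors. In particular it lies in the identity component of $G$, so a discrete gauge symmetry recorded by $\Lambda$ always has charged massless matter.

Morrison and Taylor write the identity component of $G$ as $(G_0\times U(1)^r)/\Xi$, with $G_0$ simply connected. They conjecture that, once the exceptional factors are projected out, $\Xi$ accounts for all the central elements which act trivially on the massless states. We understand the projection as the quotient by the exceptional factors, whose characters are the charges in Conjecture \ref{MCS}. If there are no exceptional factors, no such convention is needed, and Theorem \ref{main} says that $\Lambda=\Lambda_0$. In general the quotient is necessary:

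\begin{ex}
Let $B=\mathbb F_3$, with negative section $C$, and take a general equation $y^2+a_1xy+a_3y=x^3$. The divisor of $a_3$ is $C+C'$, where $C'$ is disjoint from $C$ and $-K_B\cdot C'>0$. Both curves carry $\mathfrak{su}(3)$. Here $\MW(W)_{\rm tors}=\Z/3$ and $\cT=\Z/3$, so $\mathcal C$ is the whole center $(\Z/3)^2$ by Theorem \ref{anydim}. The torsion section is nontrivial on both curves. So the center of the factor on $C'$ acts trivially on the massless states, but it is identified in $G$ with the center of the factor on $C$.
\end{ex}

\subsection{Deformations}
Grassi and Weigand conjecture another local-to-global principle \cite[Section 6]{GW}: the Kuranishi space of a $\Q$-factorial terminal Calabi-Yau threefold should have a localized part whose dimension is the sum of the Tyurina numbers. Unlike the principle for charges, this one needs a genericity assumption.

\begin{ex}
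Let $X$ be the Weierstrass model $y^2=x^3+\ell_1\cdots\ell_{18}$ over $\PP^2$, where the $\ell_i$ are general linear forms. It has $153$ singular points, with local equation $uv=y^2-x^3$. They are terminal and analytically factorial, and each has Tyurina number $2$. By \cite[Section 6]{GW}, the Kuranishi space of $X$ has the same dimension as that of a smooth Weierstrass model over $\PP^2$, namely $272$. The sum of the Tyurina numbers is $306$.
\end{ex}

\end{document}
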